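\documentclass{amsart}
\usepackage[british]{babel}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ZG}{\Z\Gamma}
\newcommand{\Rab}{R_{\mathrm{ab}}}
\newcommand{\Pres}[2]{\big\langle#1\;\big\vert\;#2\big\rangle}
\newcommand{\ncl}[1]{\langle\!\langle#1\rangle\!\rangle}
\DeclareMathOperator{\defic}{def}

\begin{document}
\title[Relation modules of the Bridson--Tweedale groups]{Generating the
relation modules of the Bridson--Tweedale groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F05 (primary), 57K20 (secondary)}

\begin{abstract}
  Bridson and Tweedale showed that, under a coprimeness condition, the relation
  module of a certain $2k$-relator presentation of a virtually free group is
  generated by $k+1$ explicit elements. We obtain this from one eigenvalue
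  computation, and show that their condition is necessary for these elements
  to generate. We also shorten the proof of their restriction on $3$-relator
  presentations, and replace their $16$-cell $D(2)$~complex by one with
  $10$~cells.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
\noindent If $\Gamma=F/R$ is a finite presentation, then any set of defining
relators maps to a generating set of the $\ZG$-module $\Rab=R/[R,R]$. The
presentation has a \emph{relation gap} if this module can be generated by fewer
elements than it takes to generate $R$ as a normal subgroup. Such presentations
have long been sought as a source of counterexamples to the \emph{$D(2)$
conjecture}, which arose from Wall's work~\cite{Wall} and asserts that a finite
$3$-complex that is homologically $2$-dimensional is homotopy equivalent to a
finite $2$-complex. The first relation gaps were found very recently by
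Bartholdi, Bridson, Mikhailov and Nicholson~\cite{BBMN}, and a counterexample
to the conjecture has been announced in~\cite{OpenAI}.

An earlier family of candidates is due to Bridson and Tweedale~\cite{BT}. These
are free products of $k$ groups $Q_m$, each an HNN~extension of
$\Z/m\times\Z/m$, presented with $2k$ relators. The main result of~\cite{BT}
(Propositions~3.3 and~3.4; we follow the numbering of the arXiv version) is
that $k+1$ specified elements generate the relation module, provided that the
numbers $(m+1)^m-1$ attached to the factors are pairwise coprime. As far as we
know, it is still undecided whether these presentations have relation gaps.

Our aim here is to give a simpler proof of that result. The argument
in~\cite{BT} derives a commutator identity in an auxiliary one-relator group,
recognizes one side of it as an element of $[R,R]$, and deduces that an
intermediate module is cyclic. We instead factor out all the proposed
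generators at the start. In what is left, $m+1$ is an eigenvalue of an operator
whose $m$th power is the identity, and this forces the quotient to vanish. The
proof, in \S\ref{sec:gens}, needs no preliminary lemma and treats all $k$ at
once. The original is itself short, so the saving is modest, and the underlying
arithmetic is that of Bridson and Tweedale. Some such arithmetic is
unavoidable: we show in \S\ref{sec:coprime} that the specified elements fail to
generate whenever the coprimeness condition fails.

Two further results accompany the main one in~\cite{BT}. The first rules out
certain $3$-relator presentations. It is proved there by analysing torsion in
two successive one-relator products, using Howie's
theorem~\cite[Theorem~4.2]{Howie82}; in \S\ref{sec:three} we read it off from
the Freiheitssatz for locally indicable groups. The second is the construction
of a $D(2)$~complex, which we carry out in \S\ref{sec:d2} with a single
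$3$-cell.

The use of coprime orders to merge two relators in a free product appears in
work of Hog, Lustig and Metzler~\cite{HLM}. Gruenberg and Linnell~\cite{GL}
recover the Bridson--Tweedale bound from a general theory of modules over free
products, and prove its analogue for free products of groups $\Z/m\times\Z$.
For the latter groups, Mannan~\cite{Mannan} found explicit generators by a
calculation in the group ring. The method of \S\ref{sec:d2} is his, and is also
used in~\cite{BBMN}.

\section{Relation modules and deficiency}\label{sec:background}
\noindent Let $\Gamma=F/R$. We write $\Rab$ additively, with $\Gamma$ acting on
the left by $g\cdot[v]=[gvg^{-1}]$. The normal closure in $F$ of a subset of
$R$ maps onto the submodule of $\Rab$ generated by the image of that subset. If
$K$ is the $2$-complex of a presentation of $\Gamma$ on a basis of $F$, then
$\Rab$ is the image of the cellular boundary map $\partial_2$ of the universal
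cover $\widetilde K$, and the boundary of each $2$-cell is the class of its
relator.

As in~\cite{BT}, the \emph{deficiency} $\defic(\Gamma)$ is the least value of
the number of relators minus the number of generators, over all finite
presentations of $\Gamma$. Collapsing a maximal tree shows that
$\defic(\Gamma)\le\chi(Y)-1$ for every finite connected $2$-complex $Y$ with
fundamental group $\Gamma$.

\section{The groups}\label{sec:groups}
\noindent Fix positive integers $m_1,\dots,m_k$, let $F$ be free on
$x_1,t_1,\dots,x_k,t_k$, and put
\[
y_i=t_ix_it_i^{-1},\qquad
\rho_i=y_ix_iy_i^{-1}x_i^{-m_i-1},\qquad
q_i=(m_i+1)^{m_i}-1.
\]
Let $R$ be the normal closure of the $2k$ words $\rho_i$ and $x_i^{m_i}$, and
let $\Gamma=F/R$. Modulo $x_i^{m_i}$, the relator $\rho_i$ says that $x_i$ and
$y_i$ commute. Thus $\Gamma=Q_{m_1}*\dots*Q_{m_k}$, where $Q_m$ is the
HNN~extension of $\Z/m\times\Z/m$ that identifies its two factors. In
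particular, $\Gamma$ is virtually free.

\subsection{The main theorem}\label{sec:gens}

\begin{theorem}[Bridson--Tweedale]\label{th:main}
  If $q_1,\dots,q_k$ are pairwise coprime, then the images of
  $\rho_1,\dots,\rho_k$ and $w=x_1^{m_1}\cdots x_k^{m_k}$ generate the
  $\ZG$-module $\Rab$.
\end{theorem}
\begin{proof}
  Factor these images out of $\Rab$. The quotient is generated by the classes
  $u_i$ of the $x_i^{m_i}$, and $u_1+\dots+u_k=0$. Modulo $\rho_i$, conjugation
  by $y_i$ raises every power of $x_i$ to the power $m_i+1$, so
  \[
  y_i\cdot u_i=(m_i+1)\,u_i.
  \]
  As $y_i^{m_i}=1$ in $\Gamma$, this gives $q_iu_i=0$. Hence
  $u_i=-\sum_{j\ne i}u_j$ is annihilated by the coprime integers $q_i$ and
  $\prod_{j\ne i}q_j$, and so is zero.
\end{proof}

\noindent For instance, when $(m_1,m_2)=(2,3)$ we have $(q_1,q_2)=(8,63)$, so
three elements generate the relation module of $Q_2*Q_3$.

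\subsection{Presentations with three relators}\label{sec:three}
Now take $k=2$. A group is \emph{locally indicable} if every non-trivial
finitely generated subgroup maps onto $\Z$. Like the corresponding part
of~\cite{BT}, this subsection relies on the theory of such groups; nothing else
in the paper depends on it. We quote two facts.

\begin{theorem}\label{th:quoted}\leavevmode
  \begin{enumerate}
    \item\label{item:li} \textup{(Brodski\u\i~\cite{Brodskii}; see
      also~\cite{Howie82}.)} A one-relator group whose relator is not a proper
      power is locally indicable.
    \item\label{item:frei} \textup{(The Freiheitssatz: \cite{Brodskii},
      \cite[Theorem~4.3]{Howie81}.)} If $A$ and $B$ are locally indicable and
      $r\in A*B$ is not conjugate into $A$ or $B$, then the natural maps from
      $A$ and $B$ to $(A*B)/\ncl{r}$ are injective.
  \end{enumerate}
\end{theorem}

\noindent These yield \cite[Proposition~3.6]{BT} at once.

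\begin{proposition}\label{prop:three}
  For every $r\in F$, at least one of $x_1,x_2$ has infinite order in
  $G=\Pres{x_1,t_1,x_2,t_2}{\rho_1,\rho_2,r}$. In particular, this is not a
  presentation of $\Gamma$.
\end{proposition}
\begin{proof}
  Let $A_i=\Pres{x_i,t_i}{\rho_i}$. The syllable $x_i^{-m_i-1}$ occurs just
  once in the cyclic word $\rho_i$, so $A_i$ is locally indicable
  by~(\ref{item:li}); and $x_i$ has infinite order in $A_i$,
  by~(\ref{item:frei}) applied to $\langle x_i\rangle*\langle t_i\rangle$. If
  $r$ is conjugate in $A_1*A_2$ into one factor, then the other is a free
  factor of $G$. If not, both embed in $G$ by~(\ref{item:frei}).
\end{proof}

\noindent In fact $G$ is not even abstractly isomorphic to $\Gamma$. An element
of infinite order in $\Gamma$ has positive translation length on the
Bass--Serre tree, and so is not conjugate to its $(m_i+1)$th power.

\section{A $D(2)$~complex with ten cells}\label{sec:d2}
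\noindent A finite connected $3$-complex $M$ has \emph{property $D(2)$} if
$H_3(\widetilde M)=0$ and $H^3(M;\mathcal M)=0$ for every local coefficient
system $\mathcal M$. Both conditions hold if the boundary map $\partial_3$ of
$\widetilde M$ has a $\Z\pi_1(M)$-linear left inverse.

Suppose that $k=2$ and $(q_1,q_2)=1$. Let $K$ be the $2$-complex of our
presentation of $\Gamma$; it has nine cells.

\begin{proposition}\label{prop:d2}
  One can attach a $3$-cell to $K$ so that the resulting complex $M$ has
  property $D(2)$. If $\defic(\Gamma)=0$, then $M$ is not homotopy equivalent
  to a finite $2$-complex.
\end{proposition}
\begin{proof}
  Let $e_i$ and $f_i$ be the basis elements of $C_2(\widetilde K)$
  corresponding to $\rho_i$ and $x_i^{m_i}$. By Theorem~\ref{th:main},
  $\partial_2f_2=\partial_2g$ for some $g$ in the submodule generated by $e_1$,
  $e_2$ and $f_1+f_2$. Attach a $3$-cell along the cycle
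  $f_2-g\in H_2(\widetilde K)\cong\pi_2(K)$. The map $C_2(\widetilde K)\to\ZG$
  given by $e_i\mapsto0$, $f_1\mapsto-1$, $f_2\mapsto1$ sends this cycle
  to~$1$, so it is a left inverse of $\partial_3$. Finally, $\pi_1(M)=\Gamma$
  and $\chi(M)=1-4+4-1=0$, so a finite $2$-complex homotopy equivalent to $M$
  would give $\defic(\Gamma)\le-1$.
\end{proof}

\begin{remark}
  The hypothesis of \cite[Proposition~4.3]{BT} is phrased as the absence of a
  $3$-relator presentation on the four given generators, but the proof there
  uses it in the form $\defic(\Gamma)=0$. We do not know whether the first
  condition implies the second, and we claim the conclusion only under the
  second. This is also the condition required by Dyer's theorem
  \cite[Theorem~3.5]{Harlander}.
\end{remark}

\section{Concerning the coprimeness condition}\label{sec:coprime}
\noindent We return to arbitrary $k$, and show first that the converse of
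Theorem~\ref{th:main} holds.

\begin{proposition}\label{prop:converse}
  If $q_1,\dots,q_k$ are not pairwise coprime, then the images of
  $\rho_1,\dots,\rho_k$ and $w$ do not generate $\Rab$.
\end{proposition}
\begin{proof}
  Suppose that a prime $p$ divides $q_1$ and $q_2$, say. Fix $i\in\{1,2\}$,
  write $m=m_i$, and let $p^d$ be the largest power of $p$ dividing $m$. Then
  $p^{d+1}$ divides $q_i$: for $d=0$ this is our assumption, and for $d>0$ it
  holds because $m^2$ divides $q_i$. So $\lambda=m+1$ satisfies $\lambda^m=1$
  in the ring $\Lambda=\Z/p^{d+1}$. Let $E_i$ be the group of affine
  transformations of $\Lambda^3$ generated by
  \[
  x_i(a,b,c)=(a+1,\lambda b,c)\quad\text{and}\quad t_i(a,b,c)=(b,c,a).
  \]
  Then $y_i(a,b,c)=(\lambda a,b,c+1)$, and both $y_ix_iy_i^{-1}$ and
  $x_i^{m+1}$ send $(a,b,c)$ to $(a+\lambda,\lambda b,c)$. Thus $\rho_i=1$ in
  $E_i$. Moreover $x_i^m$ is translation by $(m,0,0)$, which has order $p$, and
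  its normal closure in $E_i$ is the group $V_i\cong(\Z/p)^3$ of translations
  by elements of $(m\Lambda)^3$.

  Amalgamate $E_1$ and $E_2$ along an isomorphism $V_1\to V_2$ that takes
  $x_1^{m_1}$ to $x_2^{-m_2}$. The amalgamated subgroup $V$ is abelian and
  normal in the resulting group. Map $F$ to this group, sending $x_j$ and $t_j$
  to $1$ for $j>2$. Then $R$ maps into $V$, so the normal subgroup generated by
  $[R,R]$, the $\rho_j$ and $w$ is killed. But $x_1^{m_1}$ is not.
\end{proof}

\noindent If one is willing to change the generators, the proof of
Theorem~\ref{th:main} works under the weaker condition that the $m_i$ are
pairwise coprime. This covers, for example, $(m_1,m_2)=(3,4)$, where $q_1=63$
and $q_2=624$ have a common factor. The same bound can be extracted from the
calculation in~\cite{Mannan}.

\begin{proposition}\label{prop:weaker}
  If $m_1,\dots,m_k$ are pairwise coprime, then $\Rab$ can be generated by
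  $k+1$ elements.
\end{proposition}
\begin{proof}
  Choose integers $s_1,\dots,s_k>1$ in turn so that, writing
  $q_i'=s_i^{m_i}-1$,
  \[
  s_i\equiv1\pmod{m_i},\qquad
  s_i\equiv0\pmod{q_1'\cdots q_{i-1}'\,m_{i+1}\cdots m_k}.
  \]
  The two moduli are coprime, since $q_j'\equiv-1\pmod{m_i}$ for $j<i$. The
  $q_i'$ are pairwise coprime, since $q_i'\equiv-1\pmod{q_j'}$ for $j<i$.
  Replacing each $\rho_i$ by $y_ix_iy_i^{-1}x_i^{-s_i}$ does not change $R$,
  and the proof of Theorem~\ref{th:main} now applies with $s_i$ and $q_i'$ in
  place of $m_i+1$ and $q_i$.
\end{proof}

\end{document}
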